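\documentclass[reqno]{amsart}
\usepackage{amssymb,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\nor}{|\mspace{-3mu}|\mspace{-3mu}|}
\newcommand{\R}{\mathbb R}
\newcommand{\mL}{\mathbb L}
\newcommand{\mI}{\mathbb I}
\newcommand{\sE}{\mathscr E}
\newcommand{\sN}{\mathscr N}
\newcommand{\sV}{\mathscr V}
\newcommand{\one}{\mathbf 1}
\newcommand{\dif}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[A short proof of the maximum principle]
{A short proof of the maximum principle for non-uniformly parabolic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of X. Zhang's global a priori bound for non-uniformly
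parabolic equations with supercritical drift, in its full range of exponents.
After some spheres are discarded, the coefficients combine into a single weight
that satisfies a Sobolev inequality. Truncating the solution along multiples of
one fixed barrier then reduces the bound to Stampacchia's level set argument on
one fixed cylinder.
\end{abstract}

\maketitle

\section{Introduction}

Let $d\geq2$. For a measurable, uniformly elliptic matrix $a$, the local
boundedness of solutions to $\dv(a\nabla u)=0$ is part of the theory of
De Giorgi \cite{DG}, Nash \cite{Na} and Moser \cite{Mo}. Trudinger \cite{Tr}
found that integrability can replace uniformity: it is enough to have the
reciprocal of the lower ellipticity bound in $L^{p_0}$ and the upper bound in
$L^{p_1}$, with $\frac1{p_0}+\frac1{p_1}<\frac2d$. Bella and Sch\"affner
\cite{BS} raised the threshold to $\frac2{d-1}$, and in \cite{BS2} they treated
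parabolic equations on the lattice. With the same threshold, Zhang \cite{Zh}
proved a global bound for
\begin{equation}\label{PDE}
\partial_tu=\dv(a\nabla u)+b\cdot\nabla u+f\quad\text{in }\R^{d+1},
\end{equation}
and used it to solve degenerate stochastic differential equations. The purpose
of this note is to simplify the proof of that bound. Statement numbers in
\cite{Zh} refer to the arXiv version.

The coefficients are Borel measurable and $a$ need not be symmetric. Put
\begin{equation}\label{lm}
\lambda(x):=\inf_{t\geq0,\,|\xi|=1}\xi\cdot a(t,x)\xi,\qquad
\mu(x):=\sup_{t\geq0,\,|\xi|=1}\frac{|a(t,x)\xi|^2}{\xi\cdot a(t,x)\xi}.
\end{equation}
Both functions are assumed nonnegative and measurable.

\begin{definition}
A \emph{Lipschitz weak solution} of \eqref{PDE}, or simply a solution, is a
continuous function $u$ with locally bounded spatial gradient such that
\[
\iint\big(u\,\partial_t\varphi-a\nabla u\cdot\nabla\varphi
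+(b\cdot\nabla u+f)\varphi\big)=0
\]
for every compactly supported Lipschitz function $\varphi$ on $\R^{d+1}$.
\end{definition}

We write $\mL^{q,p}_{t,x}=L^q(\R;L^p(\R^d))$ and
$\mL^{p,q}_{x,t}=L^p(\R^d;L^q(\R))$. A tilde marks the uniformly local version
of a space. Its norm $\nor\cdot\nor$ is the supremum of the norms over all
translates of $[-1,1]\times B_1$, or of $B_1$ for functions of $x$ alone. Fix
$p_0\in(\frac d2,\infty]$ and $p_1\in[1,\infty]$ with
\begin{equation}\label{pp}
\tfrac1{p_0}+\tfrac1{p_1}<\tfrac2{d-1},
\end{equation}
and set
\begin{gather*}
\gamma_n:=\tfrac2n-\tfrac1{p_0}>0\quad(n=d-1,d),\qquad
\mI:=\big\{(p,q)\in[1,\infty]^2:\tfrac1p<(1-\tfrac1q)\gamma_d\big\},\\
\tfrac2\varkappa:=1+\tfrac1{p_0},\qquad
\nor u\nor_{\widetilde\sV}:=\nor u\nor_{\widetilde\mL^{\infty,2}_{t,x}}
+\nor\nabla u\nor_{\widetilde\mL^{\varkappa,2}_{x,t}}.
\end{gather*}
The hypotheses are those of \cite{Zh}.
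\begin{itemize}
\item[\textbf{(H$^a$)}] $\nor\lambda^{-1}\nor_{p_0}+\nor\mu\nor_{p_1}<\infty$.
\item[\textbf{(H$^b$)}] $b=b_1+b_2$. Either $b_1=0$, or $p_0>d$ and
$b_1\in\widetilde\mL^{q_2,p_2}_{t,x}$ with $p_2,q_2\in[1,\infty]$ and
\begin{equation}\label{b1}
\tfrac1{2p_0}+\tfrac1{p_2}<\big(\tfrac12-\tfrac1{q_2}\big)\gamma_d.
\end{equation}
Also $\dv b_2\geq0$ in distributions, and
$b_2\in\widetilde\mL^{p_3,q_3}_{x,t}$ with $1\leq p_3\leq q_3\leq\infty$ and
\begin{equation}\label{b2}
\tfrac1{\gamma_{d-1}}\big(\tfrac1{p_3}-\tfrac1{q_3}\big)
+\tfrac1{\gamma_dq_3}<1-\tfrac1{q_3}.
\end{equation}
\end{itemize}

\begin{remark}
In \cite{Zh}, condition \eqref{b2} is written as
\[
\tfrac{(d-1)\vartheta_1}{p_3}
+\tfrac{2+\vartheta_1+d(\vartheta_2-\vartheta_1)}{q_3}<2,\qquad
\vartheta_1=\big(1-\tfrac{d-1}{2p_0}\big)^{-1},\quad
\vartheta_2=\big(1-\tfrac{d}{2p_0}\big)^{-1}.
\]
The two forms agree because $(d-1)\vartheta_1=2/\gamma_{d-1}$ and
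$d\vartheta_2=2/\gamma_d$. For $p_0=\infty$ they read
$\frac{d-1}{p_3}+\frac3{q_3}<2$.
\end{remark}

Let $\Theta$ collect $d$, the exponents above and the norms of
$\lambda^{-1},\mu,b_1,b_2$. We prove \cite[Theorem 1.3]{Zh}:

\begin{theorem}\label{main}
Assume \textbf{\upshape(H$^a$)} and \textbf{\upshape(H$^b$)}. Let $T>0$,
$(p_4,q_4)\in\mI$ and $f\in\widetilde\mL^{q_4,p_4}_{t,x}$. There is
$C=C(T,\Theta,p_4,q_4)$ such that every solution $u$ of \eqref{PDE} vanishing
for $t\leq0$ satisfies the a priori estimate
\begin{equation}\label{goal}
\|u\|_{L^\infty([0,T]\times\R^d)}+\nor u\one_{[0,T]}\nor_{\widetilde\sV}
\leq C\nor f\one_{[0,T]}\nor_{\widetilde\mL^{q_4,p_4}_{t,x}},
\end{equation}
as soon as one of the two terms on the left is finite.
\end{theorem}

\begin{remark}
The last clause is implicit in \cite{Zh}, where a small multiple of
$\nor u\one_{[0,T]}\nor_{\widetilde\sV}$ is absorbed in Section 3.3. Some such
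clause is necessary: for $a=\mathrm{Id}$ and $b=f=0$, Tychonoff \cite{Ty}
constructed a nonzero smooth solution that vanishes for $t\leq0$.
Remark \ref{growth} shows that an exponential growth bound also suffices.
\end{remark}

In \cite{BS,BS2,Zh} the equation is localized by multiplying with a cut-off
function. This function is optimized against the solution at each step of an
iteration over shrinking domains. Albritton and Dong \cite{AD} reproved local
boundedness for $a=\mathrm{Id}$ by averaging over a set of good radii and using
Moser's iteration. The recent elliptic theory of \cite{AAKT} also builds its
localization from the solution. We know of no proof of Theorem \ref{main} in
full generality other than that of \cite{Zh}.

Our proof rests on two observations. First, if $\mu$ and $|b_2|$ are kept only
on the spheres where the coefficients are well behaved, then all the data form
one weight $g$ for which the energy controls the $L^s(g)$ norm, for some $s>2$.
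Second, one can localize by subtraction. We test with $(u-k\Psi)^+$, where the
barrier $\Psi$ is infinite on the lateral boundary and varies only across the
good spheres. Every error term is then bounded \emph{pointwise} by a multiple of
$gu^s$, so the level set argument involves just one measure and one exponent.
This removes the variational estimates \cite[Lemmas 2.3, 2.5, 3.1]{Zh}, both
uses of the absorption lemma \cite[Lemma 2.7]{Zh}, the simultaneous iteration of
three mixed norms on shrinking cylinders, and Gronwall's inequality. The interior
estimate \cite[Theorem 3.6]{Zh} is not needed, and we do not reprove it. The only
result we quote is the Gagliardo--Nirenberg inequality.

Several ingredients are borrowed. The gain of one dimension on spheres is the
idea of \cite{BS} and, for drifts, of Kontovourkis \cite{Ko}; see \cite{AD} for
its earlier history. Good radii and interpolation on spheres are used for the
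drift in \cite[Section 2.1]{AD}, and cut-offs built from good radii are a known
device, see for instance \cite[Lemma 3.1]{BGS}. Weighted Sobolev inequalities
underlie \cite{Tr}. Caffarelli, Chan and Vasseur \cite{CCV} truncate along a
nonconstant function to handle nonlocal equations. The recursion for level sets
is Stampacchia's \cite[Lemme 4.1]{St}. Our contribution is to combine these so
that a single weight and a single barrier suffice.

Section 2 constructs the weight, and Section 3 proves Theorem \ref{main}. We
write $X\lesssim Y$ if $X\leq CY$ with $C$ depending only on
$T,\Theta,p_4,q_4$. Numbered constants have the same dependence.

\section{Preliminaries}

By linearity it suffices to bound the left side of \eqref{goal} by a constant
when
\[
\nor f\one_{[0,T]}\nor_{\widetilde\mL^{q_4,p_4}_{t,x}}\leq1,
\]
and we assume this from now on. We work around an arbitrary point of $\R^d$,
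which we take as the origin. No constant will depend on this point. Let
\[
B:=B_2,\qquad S_r:=\partial B_r,\qquad I:=[t_0,t_1]\subset[0,T],\qquad
Q:=I\times B.
\]
By a finite covering, the norms of $\lambda^{-1},\mu$ on $B$ and of
$b_1,b_2,f$ on $Q$ are $\lesssim1$.

Let $D$ be $B$ or a sphere $S_r$ with $1\leq r\leq2$, and let $n=\dim D$.
H\"older's and Minkowski's inequalities give
\begin{align}
\|v\|_{L^\varkappa(D)}^2&\leq\|\lambda^{-1}\|_{L^{p_0}(D)}\int_D\lambda v^2,
\label{holder}\\
\|v\|_{L^q(I;L^p(D))}&\leq\|v\|_{L^p(D;L^q(I))}\qquad(p\leq q).\label{mink}
\end{align}
Let $\ell\in[2,\infty)$, $\theta\in(0,1)$ and $m\in[1,\infty]$. For Lipschitz
$w$ on $D$, with all norms taken on $D$ and $C$ depending only on $d$ and the
exponents,
\begin{equation}\label{GN}
\|w\|_m\leq C\big(\|\nabla w\|_\varkappa+\|w\|_\ell\big)^\theta
\|w\|_\ell^{1-\theta}
\quad\text{if}\quad
\tfrac1m\geq\theta\big(\tfrac1\varkappa-\tfrac1n\big)+\tfrac{1-\theta}\ell.
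\end{equation}
When the condition holds with equality, this is the Gagliardo--Nirenberg
inequality on a bounded domain \cite[Lecture II]{Ni}, carried to spheres by a
partition of unity. Its exceptional cases require $\theta=1$ or $\ell=\infty$.
When the condition is strict, either $m\leq\ell$ and H\"older's inequality
suffices, or equality holds for a smaller $\theta>0$, which gives a stronger
bound. We use \eqref{GN} in the following form.

\begin{lemma}\label{interp}
Let $p\in[1,\infty]$, $\ell\in[2,\infty)$ and $\alpha,\beta>0$ satisfy
\[
\tfrac1p+\alpha(1-\gamma_n)+\beta\leq1,\qquad\sigma:=2\alpha+\ell\beta\geq1.
\]
Then, for $h\geq0$ and Lipschitz $w$ on $D$,
\[
\int_Dh|w|^\sigma\leq C\|h\|_p
\big(\|\nabla w\|_\varkappa+\|w\|_\ell\big)^{2\alpha}\|w\|_\ell^{\ell\beta}.
\]
\end{lemma}

\begin{proof}
The left side is at most $\|h\|_p\|w\|_m^\sigma$, where
$\frac\sigma m=1-\frac1p$. Since $2(\frac1\varkappa-\frac1n)=1-\gamma_n$,
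inequality \eqref{GN} applies with $\theta=2\alpha/\sigma$.
\end{proof}

We next select the spheres. For $v\in L^p(B)$ with $1\leq p\leq\infty$,
Chebyshev's inequality shows that
\begin{equation}\label{good}
\|v\|_{L^p(S_r)}\leq8\|v\|_{L^p(B)}
\end{equation}
for all $r\in(1,2)$ outside a set of measure at most $\frac18$. Fix any Borel
set $G\subset(1,2)$ with $|G|\geq\frac12$ on which \eqref{good} holds for the
three pairs
\[
(v,p)=(\lambda^{-1},p_0),\quad(\mu,p_1),\quad
\big(\|b_2(\cdot,x)\|_{L^{q_3}(I)},\,p_3\big).
\]
No constant will depend on the choice of $G$. Put $\chi(x):=\one_G(|x|)$ and
define the weight
\[
g:=1+|f|+\lambda^{-1}|b_1|^2+\mu\chi+|b_2|\chi.
\]
For $w$ continuous on $\overline Q$ with bounded spatial gradient, let
\begin{align*}
\sE(w)&:=\sup_{t\in I}\|w(t)\|_{L^2(B)}^2+\iint_Q\lambda|\nabla w|^2,\\
\sN(w)&:=\sup_{t\in I}\|w(t)\|_{L^2(B)}^2
+\int_I\|\nabla w\|_{L^\varkappa(B)}^2\dif t
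+\int_G\int_I\|\nabla w\|_{L^\varkappa(S_r)}^2\dif t\dif r.
\end{align*}

\begin{lemma}[Weighted Sobolev inequality]\label{sob}
There are $s>2$ and $\delta>0$, depending only on $d$ and the exponents, such
that for all such $w$,
\[
\iint_Qg\lesssim|I|^\delta,\qquad
\Big(\iint_Qg|w|^s\Big)^{2/s}\lesssim\sN(w)\lesssim\sE(w).
\]
\end{lemma}

\begin{proof}
The bound $\sN\lesssim\sE$ follows from \eqref{holder} and the choice of $G$.

Each of the first three summands of $g$ has norm $\lesssim1$ in
$L^q(I;L^p(B))$ for some $(p,q)\in\mI$. For $\lambda^{-1}|b_1|^2$ with
$b_1\neq0$, take $\frac1p=\frac1{p_0}+\frac2{p_2}$, $q=\frac{q_2}2$ and use
\eqref{b1}. Membership in $\mI$ forces $q>1$, and \eqref{b2} forces $q_3>1$.
With \eqref{mink}, it follows that each of the five summands has norm
$\lesssim1$ in some $L^q(I;L^1(B))$ with $q>1$. This gives the first bound.

By homogeneity, assume now $\sN(w)\leq1$. It is enough to find, for each
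summand, an exponent $\sigma>2$ such that the integral of $|w|^\sigma$ against
that summand is $\lesssim1$. Indeed, if $s$ is the least of the five exponents,
then $|w|^s\leq1+|w|^\sigma$ for each of them.

\smallskip\noindent(i) \emph{The ball.} Let $h$ be one of the first three
summands, with its pair $(p,q)\in\mI$. Apply Lemma \ref{interp} on $B$ with
\[
\ell=2,\qquad\alpha=1-\tfrac1q,\qquad
\beta=\tfrac1q+\alpha\gamma_d-\tfrac1p>\tfrac1q.
\]
Then $\frac1p+\alpha(1-\gamma_d)+\beta=1$ and $\sigma=2(\alpha+\beta)>2$.
Since $\|w(t)\|_{L^2(B)}\leq1$, H\"older's inequality in time yields
\[
\iint_Qh|w|^\sigma\lesssim\int_I\|h\|_{L^p(B)}
\big(1+\|\nabla w\|_{L^\varkappa(B)}^2\big)^{1-1/q}\dif t\lesssim1.
\]
In particular, $h=1$ and $p=q=\infty$ give
\begin{equation}\label{bulk}
\iint_Q|w|^{2+2\gamma_d}\lesssim1.
\end{equation}

\smallskip\noindent(ii) \emph{The spheres.} Let $(h,p,q)$ be
$(\mu,p_1,\infty)$ or $(|b_2|,p_3,q_3)$. By \eqref{mink} and \eqref{good},
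$\|h\|_{L^q(I;L^p(S_r))}\lesssim1$ for $r\in G$. By \eqref{pp} or \eqref{b2},
respectively, we can choose $\alpha,\beta$ with
\[
\alpha>\tfrac1{\gamma_{d-1}}\big(\tfrac1p-\tfrac1q\big),\qquad
\beta>\tfrac1{\gamma_dq},\qquad\alpha+\beta=1-\tfrac1q.
\]
Take $\ell=2+2\gamma_d$. Then $\frac1p+\alpha(1-\gamma_{d-1})+\beta<1$ and
$\sigma=2(1-\frac1q+\beta\gamma_d)>2$. The function
\[
A(t,r):=1+\|\nabla w(t)\|_{L^\varkappa(S_r)}^2+\|w(t)\|_{L^\ell(S_r)}^\ell
\]
has integral $\lesssim1$ over $I\times G$, by $\sN(w)\leq1$ and \eqref{bulk}.
Lemma \ref{interp} on $S_r$ and H\"older's inequality on $I\times G$ therefore
give
\[
\iint_Qh\chi|w|^\sigma\lesssim
\int_G\int_I\|h\|_{L^p(S_r)}\,A^{1-1/q}\dif t\dif r\lesssim1.\qedhere
\]
\end{proof}

\section{The maximum principle}

\subsection{Energy estimate}

We truncate at a level that depends on $x$ and lies above the solution on the
lateral boundary, so that no cut-off is needed.

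\begin{lemma}\label{energy}
Let $u$ be a solution, and let $\phi=\phi(x)$ be Lipschitz on $\overline B$
with $u<\phi$ on $I\times\partial B$. Then $w:=(u-\phi)^+$ satisfies, with an
absolute implied constant,
\[
\sE(w)\lesssim\|w(t_0)\|_{L^2(B)}^2+\iint_{Q\cap\{w>0\}}
\Big(\mu|\nabla\phi|^2+|b_2||\nabla\phi|w+\frac{|b_1|^2}\lambda w^2+|f|w\Big).
\]
\end{lemma}

\begin{proof}
By \eqref{lm} we have $|a\xi|^2\leq\mu\,\xi\cdot a\xi$, hence
$|a\xi|\leq\mu|\xi|$ and $\lambda\leq\mu$. Testing \eqref{PDE} with $w$ gives,
for $t\in I$,
\begin{equation}\label{test}
\frac12\int_B\big(w(t)^2-w(t_0)^2\big)
=\int_{t_0}^t\int_B\big(-a\nabla u\cdot\nabla w+w\,b\cdot\nabla u+fw\big).
\end{equation}
To justify this, write $v_\rho(t)=\rho^{-1}\int_t^{t+\rho}v$ for the Steklov
mean. Then $u_\rho$ is locally Lipschitz in $(t,x)$ and
$\partial_tu_\rho=\dv(a\nabla u)_\rho+(b\cdot\nabla u+f)_\rho$. By
mollification, this identity and the inequality $\dv b_2\geq0$ can be tested
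with any bounded, compactly supported, nonnegative function whose spatial
gradient is bounded. For small $\rho$, the function $(u_\rho-\phi)^+$ vanishes
near $I\times\partial B$, so $\one_{[t_0,t]\times B}(u_\rho-\phi)^+$ is
admissible. As $\rho\to0$, $(u_\rho-\phi)^+\to w$ uniformly with bounded
gradients, so the gradients converge weakly-$*$ in $L^\infty(Q)$. The means of
$a\nabla u$ and $b\cdot\nabla u+f$ converge in $L^1(Q)$, and \eqref{test}
follows.

The integrand on the right of \eqref{test} vanishes a.e. on $\{w=0\}$. On
$\{w>0\}$ we have $\nabla w=\nabla u-\nabla\phi$, and therefore
\begin{align*}
-a\nabla u\cdot\nabla w
&\leq-\tfrac12a\nabla u\cdot\nabla u+\tfrac12\mu|\nabla\phi|^2
\leq-\tfrac12\lambda|\nabla u|^2+\tfrac12\mu|\nabla\phi|^2,\\
w\,b_1\cdot\nabla u&\leq\tfrac14\lambda|\nabla u|^2+\lambda^{-1}|b_1|^2w^2,\\
w\,b_2\cdot\nabla u&\leq\tfrac12b_2\cdot\nabla(w^2)+|b_2||\nabla\phi|w.
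\end{align*}
The integral of $b_2\cdot\nabla(w^2)$ is nonpositive because $\dv b_2\geq0$.
To finish, insert these bounds in \eqref{test} and use
$\lambda|\nabla w|^2\leq2\lambda|\nabla u|^2+2\mu|\nabla\phi|^2$ on $\{w>0\}$.
\end{proof}

\subsection{Local maximum estimate}

\begin{theorem}\label{local}
If $u$ is a solution with $u(t_0,\cdot)\leq0$ on $B$, then
\[
\sup_{I\times B_1}u\lesssim1+\Big(\iint_Qg\,(u^+)^s\Big)^{1/s}.
\]
\end{theorem}

\begin{proof}
Define $j>0$ by $1+\frac1j=\frac s2$, and let
\[
\eta(x):=\frac{|G\cap(|x|,2)|}{|G|},\qquad\Psi:=\eta^{-j}\in[1,\infty].
\]
Then $\Psi=1$ on $B_1$ and $\Psi=\infty$ on $\partial B$. The function $\eta$
is Lipschitz with $|\nabla\eta|\leq2\chi$, so
$|\nabla\Psi|\leq2j\Psi^{s/2}\chi$ a.e. where $\Psi$ is finite. For
$k\in[1,2]$ put
\[
w_k:=(u-k\Psi)^+,\qquad E_k:=Q\cap\{u>k\Psi\},\qquad
\nu(k):=\iint_{E_k}g\,u^s.
\]
Lemma \ref{energy} applies to $w_k$, with $\phi=\min(k\Psi,L)$ for any constant
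$L>\max_{\overline Q}|u|$. We have $w_k(t_0)=0$, and on $E_k$,
\[
1\leq k\Psi<u,\qquad w_k\leq u,\qquad|\nabla\phi|\leq2j\,u^{s/2}\chi.
\]
As $s>2$, each of the four terms under the integral in Lemma \ref{energy} is
$\lesssim gu^s$. Thus $\sE(w_k)\lesssim\nu(k)$. If $k<k'\leq2$, then
$w_k\geq(1-\frac k{k'})u\geq\frac12(k'-k)u$ on $E_{k'}$. Lemma \ref{sob} now
gives
\begin{equation}\label{rec}
\nu(k')\leq\frac{2^s}{(k'-k)^s}\iint_Qg\,w_k^s
\leq\frac{C_1}{(k'-k)^s}\,\nu(k)^{1+1/j}.
\end{equation}

Let $\eps:=(2^{(j+1)s}C_1)^{-j}$, and suppose first that
$\iint_Qg(u^+)^s\leq\eps$. For $k_i:=2-2^{-i}$ we claim that
$\nu(k_i)\leq\eps2^{-jsi}$. This holds for $i=0$, and if it holds for $i$, then
by \eqref{rec},
\[
\nu(k_{i+1})\leq C_12^{s(i+1)}\eps^{1+1/j}2^{-(j+1)si}=\eps2^{-js(i+1)}.
\]
Hence $\nu(2)=0$. Since $g\geq1$ and $u$ is continuous, $u\leq2$ on
$I\times B_1$.

In general, let $K:=1+(\eps^{-1}\iint_Qg(u^+)^s)^{1/s}$. The function $u/K$
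solves \eqref{PDE} with source $f/K$, and $|f/K|\leq g$. The argument above
therefore applies to $u/K$ with the same weight $g$, and gives $u\leq2K$ on
$I\times B_1$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

In steps (i) and (ii) we assume that $u$ is bounded on $[0,T]\times\R^d$.
Step (iii) reduces the other case to this one.

\smallskip\noindent(i) Let $M(t):=\sup_{[0,t]\times\R^d}u$, so that $M(0)=0$.
Apply Theorem \ref{local} to the solution $u-M(t_0)$ around every point of
$\R^d$. Since $\iint_Qg\lesssim|I|^\delta$, we obtain
\[
M(t_1)-M(t_0)\leq C_2+C_2(t_1-t_0)^{\delta/s}\big(M(t_1)-M(t_0)\big).
\]
So $M$ increases by at most $2C_2$ on each interval of length at most
$(2C_2)^{-s/\delta}$, and $M(T)\lesssim1$. The same holds for $-u$. Hence
$H:=1+\|u\|_{L^\infty([0,T]\times\R^d)}\lesssim1$.

\smallskip\noindent(ii) Apply Lemma \ref{energy} with $I=[0,T]$ and
$\phi(x)=H(|x|^2-2)$. Here $w\leq3H$ and $|\nabla\phi|\leq4H$, while $\mu$,
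$|b_2|$, $\lambda^{-1}|b_1|^2$ and $|f|$ have integrals $\lesssim1$ over $Q$.
So $\sE(w)\lesssim1$, and \eqref{holder} with
$v(x)=\|\nabla w(\cdot,x)\|_{L^2(I)}$ gives
$\|\one_Q\nabla w\|_{\mL^{\varkappa,2}_{x,t}}\lesssim1$. On $I\times B_1$ we
have $\phi\leq-H<u$, and thus $\nabla u=\nabla w+2Hx$. As the origin was
arbitrary, this and (i) yield $\nor u\one_{[0,T]}\nor_{\widetilde\sV}\lesssim1$.
This proves \eqref{goal} for bounded $u$.

\smallskip\noindent(iii) Suppose instead that
$\Lambda:=\nor u\one_{[0,T]}\nor_{\widetilde\sV}<\infty$. Take $I=[0,T]$ and
choose $G$ so that \eqref{good} also holds for the fourth pair
$(\|\nabla u(\cdot,x)\|_{L^2(I)},\varkappa)$. This is possible because four
pairs exclude a set of radii of measure at most $\frac12$. Since
$\varkappa\leq2$, \eqref{mink} gives $\sN(u)\lesssim\Lambda^2$. By
Lemma \ref{sob} and Theorem \ref{local} for $\pm u$, we get
$|u|\lesssim1+\Lambda$ on $I\times B_1$. The origin was arbitrary, so $u$ is
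bounded on $[0,T]\times\R^d$, and (i) and (ii) apply. \qed

\begin{remark}\label{growth}
The finiteness clause in Theorem \ref{main} can be replaced by the assumption
that $|u(t,x)|\leq ce^{c|x|}$ on $[0,T]\times\R^d$ for some $c>0$. Indeed, let
$U(R):=\sup_{[0,\tau]\times B_R}u^+$. As in (i),
$U(R)\leq C_2+C_2\tau^{\delta/s}U(R+2)$. If $\tau\leq T$ satisfies
$C_2\tau^{\delta/s}\leq\frac12e^{-2c}$, iterating this inequality gives
$U(R)\leq2C_2$ for every $R$. Repeating on successive time intervals, and for
$-u$, shows that $u$ is bounded. Then \eqref{goal} holds, with $C$ independent
of $c$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AD} Albritton D. and Dong H.: Regularity properties of passive scalars
with rough divergence-free drifts. arXiv:2107.12511.

\bibitem{AAKT} Armstrong S., Avelin B., Kuusi T. and Turpeinen A.: Coarse
ellipticity and De Giorgi--Nash--Moser theory in the optimal range.
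arXiv:2610.11879.

\bibitem{BGS} Beck L., Gmeineder F. and Sch\"affner M.: Non-uniformly elliptic
variational problems on BV. arXiv:2601.23195.

\bibitem{BS} Bella P. and Sch\"affner M.: Local boundedness and Harnack
inequality for solutions of linear nonuniformly elliptic equations.
\emph{Comm. Pure Appl. Math.} 74 (2021), 453--477.

\bibitem{BS2} Bella P. and Sch\"affner M.: Non-uniformly parabolic equations and
applications to the random conductance model.
\emph{Probab. Theory Related Fields} 182 (2022), 353--397.

\bibitem{CCV} Caffarelli L., Chan C.H. and Vasseur A.: Regularity theory for
parabolic nonlinear integral operators. \emph{J. Amer. Math. Soc.} 24 (2011),
849--869.

\bibitem{DG} De Giorgi E.: Sulla differenziabilit\`a e l'analiticit\`a delle
estremali degli integrali multipli regolari. \emph{Mem. Accad. Sci. Torino} (3)
3 (1957), 25--43.

\bibitem{Ko} Kontovourkis M.: \emph{On elliptic equations with low-regularity
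divergence-free drift terms and the steady-state Navier--Stokes equations in
higher dimensions.} Ph.D. thesis, University of Minnesota, 2007.

\bibitem{Mo} Moser J.: On Harnack's theorem for elliptic differential equations.
\emph{Comm. Pure Appl. Math.} 14 (1961), 577--591.

\bibitem{Na} Nash J.: Continuity of solutions of parabolic and elliptic
equations. \emph{Amer. J. Math.} 80 (1958), 931--954.

\bibitem{Ni} Nirenberg L.: On elliptic partial differential equations.
\emph{Ann. Scuola Norm. Sup. Pisa} (3) 13 (1959), 115--162.

\bibitem{St} Stampacchia G.: Le probl\`eme de Dirichlet pour les \'equations
elliptiques du second ordre \`a coefficients discontinus.
\emph{Ann. Inst. Fourier} 15 (1965), 189--258.

\bibitem{Tr} Trudinger N.S.: On the regularity of generalized solutions of
linear, non-uniformly elliptic equations. \emph{Arch. Rational Mech. Anal.} 42
(1971), 50--62.

\bibitem{Ty} Tychonoff A.: Th\'eor\`emes d'unicit\'e pour l'\'equation de la
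chaleur. \emph{Mat. Sb.} 42 (1935), 199--216.

\bibitem{Zh} Zhang X.: Maximum principle for non-uniformly parabolic equations
and applications. \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci.} (5) 25 (2024),
1267--1308; arXiv:2012.05026.

\end{thebibliography}
\end{document}
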